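\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\bD}{{\mathbf D}}
\newcommand{\one}{{\mathbf 1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The Denjoy--Wolff theorem on products of balls]
{The Denjoy--Wolff theorem on polydiscs and on products of noncommutative balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
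\subjclass[2020]{Primary: 32H50; 46L52; Secondary: 32Q45; 47A13; 47A20}
\keywords{Denjoy--Wolff theorem; Polydisc; Hyperbolic distance; Horosphere;
Free holomorphic function; Schur--Agler class; Operator radius}

\begin{abstract}
We prove that if a holomorphic self-map of the polydisc $\DD^d$ has no fixed
point, then one coordinate of its iterates converges to a unimodular constant.
Thus all orbits accumulate in a single face of the boundary. For $d=2$ this is a
theorem of Herv\'e from 1954.

We prove the same statement, with convergence in the operator norm, for free
holomorphic self-maps of a finite product of noncommutative balls
$[B(\cH)^{n_j}]_1$, and for products of the operator radius balls
$[\cC_\rho]_{<1}\subset B(\cH)$, $1\le\rho<\infty$.

In the scalar setting we obtain a dichotomy. Either some component of the orbit
eventually enters every horoball at its limit point, or the hyperbolic distance
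from a point to its $m$-th iterate is $s\log m+O(1)$, where $s\in\{1,2\}$, and
$s=1$ on the polydisc. The main tool is a linearization at the boundary which is
uniform in the iterate and holds for pairs of points at any distance.
\end{abstract}

\maketitle

\section*{Contents}
{\it
\quad Introduction
\begin{enumerate}
\item[1.] Hyperbolic metric and Wolff systems on products of balls
\item[2.] Boundary linearization of Schur--Agler maps
\item[3.] Boundary linearization of holomorphic maps of the polydisc
\item[4.] The Denjoy--Wolff theorem
\item[5.] Iteration on products of noncommutative balls
\end{enumerate}
\quad References
}

\section*{Introduction}

In \cite{Po1} and \cite{Po2}, Popescu used Harnack inequalities to construct
complete hyperbolic metrics on the noncommutative ball
$$
[B(\cH)^n]_1:=\{(X_1,\ldots,X_n)\in B(\cH)^n:\ \|X_1X_1^*+\cdots+X_nX_n^*\|<1\}
$$
and on the open balls $[\cC_\rho]_{<1}$ of the joint operator radius. He also
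proved Schwarz--Pick lemmas for free holomorphic maps, as part of a program to
carry hyperbolic complex analysis over to noncommuting operators.

In one variable, a central consequence of the Schwarz--Pick lemma is the theorem
of Denjoy and Wolff (\cite{De}, \cite{Wo}): the iterates of a holomorphic
self-map of $\DD$ without fixed points converge to a point of the circle. The
same is true in the Euclidean ball $\BB_n$ \cite{He2} and in strongly convex
domains \cite{Ab1}. For a single noncommutative ball, Popescu proved a version of
Wolff's lemma in \cite{Po3}. Belinschi and Shamovich \cite{BS} proved a
Denjoy--Wolff theorem for that ball, and a Wolff lemma for bounded matrix convex
sets.

A product of balls has analytic faces in its boundary, and there the iterates need
not converge. An example is $(z,w)\mapsto((1+z)/2,-w)$. One can only expect
convergence to a face. Herv\'e \cite{He1} proved this for the bidisc in 1954; see
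\cite{JT} for a treatment by operator models. In higher dimensions, invariant
horoballs confine the accumulation points to a union of faces (Abate and Raissy
\cite{AR}; see \cite{CR} for bounded symmetric domains). This does not prevent an
orbit from visiting several faces in turn, with each coordinate returning to a
compact set infinitely often. To our knowledge, it has not been known for any
$d\ge3$ whether that can happen in $\DD^d$. We show that it cannot.

\begin{thmA}
Let $f:\DD^d\to\DD^d$ be holomorphic and without fixed points. Then there are an
index $j$ and a number $\zeta$ with $|\zeta|=1$ such that the $j$-th coordinate of
the iterates $f^m$ converges to $\zeta$, uniformly on compact sets.
\end{thmA}

\begin{thmB}
Let $f$ be a free holomorphic self-map of
$\bD:=[B(\cH)^{n_1}]_1\times\cdots\times[B(\cH)^{n_d}]_1$ without scalar fixed
points. Then there are an index $j$ and a unit vector $\zeta\in\CC^{n_j}$ such
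that the $j$-th component of $f^m(X)$ converges to $\zeta I$ in the operator norm,
uniformly on $r\bD$ for each $r<1$.
\end{thmB}

Neither theorem contains the other. Free maps restrict to Schur--Agler maps on
the scalar points, and for $d\ge3$ not every holomorphic self-map of $\DD^d$ is of
this kind \cite{Va}.

In Section 1, we introduce Wolff systems, which are invariant families of product
horoballs. We then define what it means for a substochastic matrix to linearize a
map at such a system. Roughly, if two points barely change their horospherical
levels under an iterate, then that iterate acts linearly on their relative
position. The error is small compared with the exponential of their distance,
however large that distance is.

In Sections 2 and 3, we construct the linearizing matrix, first for Schur--Agler
maps of a product of balls and then for all holomorphic maps of the polydisc.

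In Section 4, we prove the convergence theorem. The times at which an orbit is
farther from the origin than ever before determine a Wolff system. If the orbit
does not sink into all horoballs of some factor, linearization shows that this
factor moves like the orbit of a parabolic isometry, with exponent $1$ or $2$. A
factor with the largest exponent dominates all error terms, so it cannot return.

In Section 5, we deduce Theorem B, together with versions for free polyhedra and
for products of the balls $[\cC_\rho]_{<1}$.

Several ideas come from earlier work. Horofunctions built from record times are
due to Karlsson \cite{Ka}; see also \cite{Be}. Weak limits of model vectors at a
boundary point were introduced by Agler, McCarthy, and Young \cite{AMY}, and were
applied to iteration by Jury and Tsikalas \cite{JT}. For Julia's lemma in the
polydisc see \cite{Ab2}. In one variable, the rigidity of orbits of bounded height
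is known from \cite{Pom} and \cite{PC}. We do not settle the problem for matrix
balls of rank at least two, or for arbitrary holomorphic maps of a product of
higher-dimensional balls. Remark \ref{fails} shows where the method stops in the
latter case.

\section{Hyperbolic metric and Wolff systems on products of balls}

This section fixes the notation, proves two geometric lemmas, and formulates the
linearization property on which the paper rests.

Let $D:=\BB_{n_1}\times\cdots\times\BB_{n_d}$, where all $n_j$ are finite, and
write $x=(x_1,\ldots,x_d)$ for its points. If $f$ is a self-map of $D$, then $f^m$
is its $m$-th iterate and $f^m_j$ is the $j$-th component of $f^m$. Set
$$
K_j(x,y):=1-\langle x_j,y_j\rangle,\qquad
\chi_j(x,y):=\frac{|K_j(x,y)|}{K_j(x,x)^{1/2}K_j(y,y)^{1/2}}.
$$
Then $\chi_j=\cosh\beta_j$, where $\beta_j(x,y)$ is the Poincar\'e--Bergman
distance between $x_j$ and $y_j$. The Kobayashi distance of $D$ is
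$\beta:=\max_j\beta_j$ (see \cite{JP}). We put $\chi:=\max_j\chi_j=\cosh\beta$.
Every holomorphic $f:D\to D$ satisfies the Schwarz--Pick inequality
\begin{equation}\label{SP}
\chi(f(x),f(y))\le\chi(x,y).
\end{equation}

For a unit vector $\zeta\in\CC^{n_j}$, put $K_j(x,\zeta):=1-\langle
x_j,\zeta\rangle$ and
$$
h_{j,\zeta}(x):=\frac{|K_j(x,\zeta)|^2}{K_j(x,x)}.
$$
The sublevel sets of $h_{j,\zeta}$ are the horoballs at $\zeta$ in the $j$-th
factor. The function $\frac12\log h_{j,\zeta}$ is a Busemann function, and
$K_j(x,x)^{-1/2}=\cosh\beta_j(0,x)$. Hence
\begin{equation}\label{lip}
\frac{h_{j,\zeta}(x)}{h_{j,\zeta}(y)}\le e^{2\beta(x,y)},\qquad
\frac{K_j(x,x)}{K_j(y,y)}\le e^{2\beta(x,y)}.
\end{equation}
Since $K_j(x,x)\le2|K_j(x,\zeta)|$, we also have
\begin{equation}\label{elem}
K_j(x,x)\le4h_{j,\zeta}(x),\qquad
\|x_j-\zeta\|^2\le2|K_j(x,\zeta)|\le2h_{j,\zeta}(x)^{1/2}.
\end{equation}
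If two sequences stay at a bounded distance and the $j$-th components of one tend
to a unit vector, then those of the other have the same limit. This is immediate
from the formula for $\chi_j$.

The first lemma is well known.

\begin{lemma}\label{fix}
If $f:D\to D$ is holomorphic and $R:=\sup_m\beta(0,f^m(0))<\infty$, then $f$ has a
fixed point.
\end{lemma}

\begin{proof}
Balls for $\beta$ are convex. Therefore the set
$\{y\in D:\ \limsup_m\beta(y,f^m(0))\le R\}$ is convex. It is also nonempty,
compact, and invariant under $f$. Apply Brouwer's theorem.
\end{proof}

For $\gamma>0$, the \emph{Siegel kernel} of $(j,\zeta,\gamma)$ is
$$
S(x,y):=\frac{K_j(x,y)}{\gamma\,K_j(x,\zeta)\overline{K_j(y,\zeta)}}.
$$
Write $x_j=t\zeta+x'$ with $x'\perp\zeta$, and introduce the coordinates
$$
z(x):=\frac i\gamma\,\frac{1+t}{1-t},\qquad u(x):=\frac{x'}{\sqrt\gamma\,(1-t)}.
$$
A direct computation gives
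\begin{equation}\label{siegel}
S(x,y)=\frac{z(x)-\overline{z(y)}}{2i}-\langle u(x),u(y)\rangle .
\end{equation}

\begin{lemma}\label{model}
Let $(b_m)$ be a sequence in $D$ such that $\omega(l):=\lim_mS(b_m,b_{m+l})$
exists for every $l\ge0$, with $\omega(0)=1$. If $\omega$ is unbounded, then there
is $s\in\{1,2\}$ such that $|\omega(l)|\asymp l^s$ for $l\ge1$. If $n_j=1$, then
$s=1$.
\end{lemma}

\begin{proof}
Relation \eqref{siegel} implies
\begin{align*}
2\Re S(x,y)&=S(x,x)+S(y,y)+\|u(x)-u(y)\|^2,\\
\Im\,[S(x,y)+S(y,w)-S(x,w)]&=-\Im\langle u(y)-u(x),u(w)-u(y)\rangle .
\end{align*}
By the first identity, $u(b_{m+l})-u(b_m)$ is bounded in $m$ for each $l$. Along a
diagonal subsequence it converges to a vector $v_l\in\zeta^\perp$. We obtain
\begin{align}
\|v_l-v_{l'}\|^2&=2\Re\omega(|l-l'|)-2,\label{re}\\
\Im\,[\omega(l)+\omega(l')-\omega(l+l')]&=-\Im\langle v_l,v_{l+l'}-v_l\rangle .\label{im}
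\end{align}
In particular, $|\omega(l)|\ge1$. By \eqref{re}, the map $v_l\mapsto v_{l+1}$
extends to an affine isometry of the finite-dimensional Euclidean space
$\zeta^\perp$. Hence $v_l=lv+O(1)$ for some vector $v$, and $v=0$ when $n_j=1$.

If $v\ne0$, then $\Re\omega(l)\asymp l^2$. Relation \eqref{im} with $l'=1$ gives
$\Im\omega(l)=O(l^2)$, so $s=2$. If $v=0$, then $\Re\omega$ and the right-hand side
of \eqref{im} are bounded. Therefore $\Im\omega(l)=\alpha l+O(1)$ for some
$\alpha\in\RR$. Since $\omega$ is unbounded, $\alpha\ne0$ and $s=1$.
\end{proof}

A \emph{Wolff system} for a holomorphic map $f:D\to D$ consists of a nonempty set
$I\subseteq\{1,\ldots,d\}$, unit vectors $\zeta_j\in\CC^{n_j}$, and numbers
$\gamma_j>0$, for $j\in I$, such that the functions $q_j:=\gamma_jh_{j,\zeta_j}$
satisfy
\begin{equation}\label{wolff}
\max_{j\in I}q_j(f(x))\le\max_{j\in I}q_j(x),\qquad x\in D.
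\end{equation}
Let $S_j$ be the Siegel kernel of $(j,\zeta_j,\gamma_j)$. Then
\begin{equation}\label{Schi}
S_j(x,x)=\frac1{q_j(x)},\qquad
|S_j(x,y)|=\frac{\chi_j(x,y)}{q_j(x)^{1/2}q_j(y)^{1/2}} .
\end{equation}

Let $P=[P_{ij}]_{i,j\in I}$ be substochastic, that is, $P_{ij}\ge0$ and
$\sum_jP_{ij}\le1$. We say that $P$ \emph{linearizes} $f$ at the Wolff system if
the following two conditions hold.
\begin{enumerate}
\item[(L1)] $q_i\circ f\le\sum_{j\in I}P_{ij}q_j$ for every $i\in I$.
\item[(L2)] There are constants $\kappa,\eta_0>0$ with the following property. Let
$N\ge1$ and $i\in I$ be such that $p_j:=(P^N)_{ij}$, $j\in I$, is a probability
vector. Let $\lambda>0$, $0<\eta\le\eta_0$, and $x,y\in D$. Assume that the numbers
$$
q_i(f^N(x)),\quad q_i(f^N(y)),\quad\text{and}\quad q_j(x),\ q_j(y)\ \text{ for }p_j>0
$$
all lie in $[\lambda(1-\eta),\lambda(1+\eta)]$. Then
$$
\lambda\Big|S_i(f^N(x),f^N(y))-\sum_{j\in I}p_jS_j(x,y)\Big|\le\kappa\sqrt\eta\,\chi(x,y).
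$$
\end{enumerate}
Both conditions are unchanged when all the $\gamma_j$ are multiplied by the same
constant. It is essential that $\kappa$ does not depend on $N$, $x$, or $y$.

\section{Boundary linearization of Schur--Agler maps}

In this section, we obtain the linearizing matrix from the boundary values of an
Agler decomposition.

A holomorphic map $f:D\to D$ is a \emph{Schur--Agler map} if there are Hilbert
space valued functions $g_{ij}$ on $D$ such that
\begin{equation}\label{agler}
K_i(f(x),f(y))=\sum_{j=1}^d\langle g_{ij}(x),g_{ij}(y)\rangle K_j(x,y),\qquad i=1,\ldots,d.
\end{equation}

\begin{theorem}\label{linA}
A Schur--Agler map can be linearized at each of its Wolff systems.
\end{theorem}

\begin{proof}
For small $t>0$, let $y_t\in D$ have components $0$ for $j\notin I$ and
$r_j\zeta_j$ for $j\in I$, where $r_j=r_j(t)\in(0,1)$ is chosen so that
$q_j(y_t)=t$. As $t\to0$, we have $r_j\to1$, and
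$$
K_j(y_t,y_t)=(1+r_j)^2\,t/\gamma_j,\qquad j\in I.
$$
Fix $i\in I$. By \eqref{wolff}, $q_i(f(y_t))\le t$. Hence \eqref{elem} gives
$f_i(y_t)\to\zeta_i$ and $K_i(f(y_t),f(y_t))\le4t/\gamma_i$. Taking $x=y=y_t$ in
\eqref{agler}, we get
$$
\sum_{j\in I}\frac{(1+r_j)^2}{\gamma_j}\|g_{ij}(y_t)\|^2
+\frac1t\sum_{j\notin I}\|g_{ij}(y_t)\|^2\le\frac4{\gamma_i}.
$$
Along a sequence $t\to0$, the vectors $(\gamma_i/\gamma_j)^{1/2}g_{ij}(y_t)$,
$j\in I$, therefore converge weakly to vectors $H_{ij}$ with
$\sum_{j\in I}\|H_{ij}\|^2\le1$. For $j\notin I$, we have $g_{ij}(y_t)\to0$. Define
$$
P_{ij}:=\|H_{ij}\|^2,\qquad i,j\in I,
$$
and put $H_{ij}:=0$ unless both indices are in $I$.

Let $c_j(x):=\sqrt{\gamma_j}\,K_j(x,\zeta_j)$ for $j\in I$. For $j\notin I$, let
$c_j:=1$ and $S_j:=K_j$. Set $G_{ij}(x):=g_{ij}(x)c_j(x)/c_i(f(x))$. Relation
\eqref{agler} and its limit along $y=y_t$ give the case $N=1$ of the identities
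\begin{align}
S_i(f^N(x),f^N(y))&=\sum_{j=1}^d\langle G^{(N)}_{ij}(x),G^{(N)}_{ij}(y)\rangle S_j(x,y),
&&1\le i\le d,\label{G1}\\
\sum_{j\in I}\langle G^{(N)}_{ij}(x),H^{(N)}_{ij}\rangle&=1,\qquad
\|H^{(N)}_{ij}\|^2=(P^N)_{ij}\quad(j\in I),&&i\in I.\label{G2}
\end{align}
They follow for every $N$ by induction, if we define
$$
G^{(N+1)}_{ij}(x):=\bigoplus_{k=1}^d G_{ik}(f^N(x))\otimes G^{(N)}_{kj}(x),\qquad
H^{(N+1)}_{ij}:=\bigoplus_{k=1}^d H_{ik}\otimes H^{(N)}_{kj}.
$$

Fix $N$ and $i\in I$, and put $p_j:=(P^N)_{ij}$. Consider the vectors
$$
U(x):=\bigoplus_{j=1}^dS_j(x,x)^{1/2}G^{(N)}_{ij}(x),\quad
V(x):=\bigoplus_{j=1}^dS_j(x,x)^{-1/2}H^{(N)}_{ij},\quad
H:=\bigoplus_{j=1}^dH^{(N)}_{ij}.
$$
By \eqref{G1} and \eqref{G2},
$$
\|U(x)\|^2=\frac1{q_i(f^N(x))},\qquad\langle U(x),V(x)\rangle=1,\qquad
\|V(x)\|^2=\sum_{j\in I}p_jq_j(x).
$$
For $N=1$, the Cauchy--Schwarz inequality gives (L1).

Now assume the hypotheses of (L2), with $\eta\le1/2$. Dividing all the $\gamma_j$
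by $\lambda$ does not change the vectors $H_{ij}$, so we may take $\lambda=1$.
Then $\|H\|=1$, $\|U(x)\|\le\sqrt2$, $\|V(x)-H\|\le\eta$, and
$$
\|U(x)-V(x)\|^2\le\frac1{1-\eta}-2+(1+\eta)\le3\eta .
$$
Thus $\|U(x)-H\|\le3\sqrt\eta$, and the same estimates hold at $y$. Put
$\sigma_j:=S_j(x,y)S_j(x,x)^{-1/2}S_j(y,y)^{-1/2}$, so that
$|\sigma_j|=\chi_j(x,y)$ for every $j$. By \eqref{G1},
$$
S_i(f^N(x),f^N(y))=\sum_{j=1}^d\langle U_j(x),U_j(y)\rangle\sigma_j .
$$
Replacing $U(x)$ and $U(y)$ by $H$ turns this sum into $\sum_jp_j\sigma_j$, with an
error of at most $8\sqrt\eta\,\chi(x,y)$. Finally,
$|\sigma_j-S_j(x,y)|\le2\eta\chi(x,y)$ whenever $p_j>0$. This proves (L2), with
$\kappa=10$.
\end{proof}

\section{Boundary linearization of holomorphic maps of the polydisc}

In this section, we prove the same result for the polydisc without assuming an
Agler decomposition. We work in the upper half-plane $\HH$. Throughout, $W$ is a
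polydisc, possibly of dimension zero, and $\one:=(1,\ldots,1)$.

We use the classical fact that a holomorphic function $g$ on $\HH$ with
$\Im g\ge0$ satisfies
\begin{equation}\label{julia}
\Im g(\xi)\ge\alpha\Im\xi,\qquad\text{where}\quad
\alpha:=\lim_{t\to\infty}\frac{g(it)}{it}\in[0,\infty).
\end{equation}

\begin{lemma}\label{harm}
Let $\phi$ be holomorphic on $\HH^I\times W$, with
$\Im\phi(z,w)\ge\min_{j\in I}\Im z_j$. Then there are $p_j\ge0$ with
$\sum_jp_j\le1$ such that
$$
\frac1{\Im\phi(z,w)}\le\sum_{j\in I}\frac{p_j}{\Im z_j},\qquad(z,w)\in\HH^I\times W.
$$
\end{lemma}

\begin{proof}
For $y\in(0,\infty)^I$, apply \eqref{julia} to $\xi\mapsto\phi(\xi y,w)$. It shows
that $\phi(ity,w)/t$ tends to a limit $i\alpha(y,w)$, with
$\min_jy_j\le\alpha(y,w)<\infty$. The functions $\phi(tz,w)/t$, $t\ge1$, take
values in $\HH$ and form a normal family. Since $i(0,\infty)^I$ is a set of
uniqueness, they converge locally uniformly to a holomorphic function $\Phi$ with
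values in $\HH$. The function $w\mapsto\Phi(iy,w)=i\alpha(y,w)$ is purely
imaginary, hence constant. Thus $\alpha$ and $\Phi$ do not depend on $w$. Clearly
$\Phi(tz)=t\Phi(z)$ for $t>0$.

For $v\in\RR^I$, locally uniform convergence gives
$\phi(v+ity,w)/t\to i\alpha(y)$. Applying \eqref{julia} to
$\xi\mapsto\phi(v+\xi y,w)$, we obtain
\begin{equation}\label{slice}
\Im\phi(v+iy,w)\ge\alpha(y).
\end{equation}

Put $\Psi(z):=-1/\Phi(-1/z)$, where inverses are taken coordinatewise. Then $\Psi$
maps $\HH^I$ into $\HH$ and is homogeneous of degree one. Moreover,
$\Psi(iy)=i\psi(y)$ with $\psi(y):=1/\alpha(1/y)$. The argument that gave
\eqref{slice} now gives $\Im\Psi(v+iy)\ge\psi(y)$, with equality at $v=0$. So the
Hessian of $\Im\Psi$ with respect to $v$ is positive semidefinite at $v=0$. By the
Cauchy--Riemann equations, the Hessian with respect to $y$ is its negative. Hence
$\psi$ is concave.

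Since $\psi$ is also homogeneous, $\psi(y)\le\sum_jp_jy_j$ with
$p:=\nabla\psi(\one)$, and $\sum_jp_j=\psi(\one)\le1$. The positivity of $\psi$
forces $p_j\ge0$. The lemma now follows from \eqref{slice} and
$1/\alpha(y)=\psi(1/y)$.
\end{proof}

In the next lemma, $\beta$ and $\chi=\cosh\beta$ refer to the Kobayashi distance of
$\HH^J\times W$. On a half-plane factor,
$\cosh\beta(z,z')=|z-\overline{z'}|/(2\sqrt{\Im z\,\Im z'})$.

\begin{lemma}\label{two}
Let $(p_j)_{j\in J}$ be a probability vector, with $|J|\le d$, and put
$M(y):=(\sum_jp_j/y_j)^{-1}$. Let $\phi$ be holomorphic on $\HH^J\times W$, with
$\Im\phi(z,w)\ge M(\Im z)$. Assume that the points $x=(v+iy,w)$ and
$x'=(v'+iy',w')$ satisfy
$$
|y_j-1|\le\eta,\quad|y_j'-1|\le\eta\quad(j\in J),\qquad
\Im\phi(x)\le1+\eta,\quad\Im\phi(x')\le1+\eta.
$$
If $\eta>0$ is small enough, in terms of $d$ only, then
$$
\phi(x')-\phi(x)=\sum_{j\in J}p_j(v'_j-v_j)+O\big(\sqrt\eta\,\chi(x,x')\big).
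$$
Here and in the proof, the implied constants depend only on $d$.
\end{lemma}

\begin{proof}
We move both points up to a common large height, where they become close. Put
$T:=\chi(x,x')/\sqrt\eta$. We may assume that $\eta\le1/4$, so that
$T\ge2\chi(x,x')\ge e^{\beta(x,x')}$. If $w''$ is the coordinatewise hyperbolic
midpoint of $w$ and $w'$, then both $w$ and $w'$ are within distance
$\frac12\log T$ of $w''$. We also have $\beta(i,iT)=\frac12\log T$.

The function
$$
g(\xi,\tilde w):=\phi(v+\xi y,\tilde w)-M(y)\xi,\qquad(\xi,\tilde w)\in\HH\times W,
$$
satisfies $\Im g\ge0$ and $\Im g(i,w)\le2\eta$. The closed hyperbolic disc of
radius $\frac12\log T$ about $a\in\HH$ lies within Euclidean distance
$(T-1)\Im a$ of $a$. So the Schwarz--Pick inequality gives
$|g(iT,w'')-g(i,w)|\le2\eta T$. (If $\Im g$ vanishes somewhere, then $g$ is
constant.) The same argument applies to $x'$. Since $M(y)$ and $M(y')$ are
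$1+O(\eta)$, we obtain
\begin{equation}\label{up}
\begin{split}
\phi(v+iTy,w'')&=\phi(x)+i(T-1)+O(\eta T),\\
\phi(v'+iTy',w'')&=\phi(x')+i(T-1)+O(\eta T).
\end{split}
\end{equation}

Now define
$$
F(z):=\frac{\phi(v+Tz,w'')-\Re\phi(x)}T,\qquad z\in\HH^J.
$$
Then $\Im F(z)\ge M(\Im z)$, and $F(iy)=i+O(\eta)$ by \eqref{up}. As $F$ takes
values in $\HH$, it is $O(1)$ on the set $\{\max_j|z_j-i|\le1/2\}$, together with
its first and second derivatives. In particular, $F(i\one)=i+O(\eta)$.

The function $\Im F(z)-M(\Im z)$ is nonnegative, has second derivatives $O(1)$ on
that set, and is $O(\eta)$ at $i\one$. Hence its gradient at $i\one$ is
$O(\sqrt\eta)$. Since $\nabla M(\one)=p$, this means that
$$
\frac{\partial F}{\partial z_j}(i\one)=p_j+O(\sqrt\eta),\qquad j\in J.
$$
We have $|v'_j-v_j|\le2\sqrt{y_jy_j'}\,\chi(x,x')\le4\sqrt\eta\,T$. Thus the point
$z':=(v'-v)/T+iy'$ is within $O(\sqrt\eta)$ of $i\one$, and Taylor's formula gives
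$$
F(z')-F(iy)=\frac1T\sum_{j\in J}p_j(v'_j-v_j)+O(\eta).
$$
Multiply by $T$ and use \eqref{up}. Since $\eta T=\sqrt\eta\,\chi(x,x')$, the
lemma follows.
\end{proof}

\begin{theorem}\label{linP}
A holomorphic self-map of $\DD^d$ can be linearized at each of its Wolff systems.
\end{theorem}

\begin{proof}
For $j\in I$, use the half-plane coordinate $z_j$ of \eqref{siegel}, so that
$$
\Im z_j=\frac1{q_j},\qquad S_j(x,y)=\frac{z_j(x)-\overline{z_j(y)}}{2i}.
$$
By \eqref{wolff}, Lemma \ref{harm} applies to $z_i\circ f$ for each $i\in I$. It
provides the $i$-th row of a substochastic matrix $P$ satisfying (L1).

To prove (L2), we may assume that $\lambda=1$. Iterating (L1) gives
$q_i\circ f^N\le\sum_jp_jq_j$. Therefore Lemma \ref{two} applies to
$\phi:=z_i\circ f^N$ and the points $x,y$, with $J:=\{j:p_j>0\}$ and with $2\eta$
in place of $\eta$. It estimates the real part of
$\phi(x)-\phi(y)-\sum_jp_j(z_j(x)-z_j(y))$ by $O(\sqrt\eta\,\chi(x,y))$. The
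imaginary parts of $\phi$ and of $z_j$, $j\in J$, at $x$ and $y$ are all
$1+O(\eta)$. Since $\chi\ge1$, (L2) follows.
\end{proof}

\begin{remark}\label{fails}
{\rm Condition (L2) can fail for a holomorphic self-map of $\BB_2$. In the Siegel
domain $\{\Im z>|u|^2\}$, the map $(z,u)\mapsto(z-iu^2,0)$ does not decrease the
height $\Im z-|u|^2$. For real $t$, the points $(i,0)$ and $(i+it^2,t)$ have height
$1$, and both are sent to $(i,0)$. But their Siegel kernel is $1+t^2/2$.}
\end{remark}

\section{The Denjoy--Wolff theorem}

In this section, we combine linearization with a comparison of growth rates to
prove the main result.

Let $f:D\to D$ be holomorphic and without fixed points. Assume that $D=\DD^d$ or
that $f$ is a Schur--Agler map. Put
$$
a_m:=f^m(0),\qquad A(m):=\max_{0\le l\le m}\chi(0,a_l),\qquad\tau:=d!\,.
$$
By Lemma \ref{fix}, $A(m)\to\infty$. By \eqref{SP},
\begin{equation}\label{lag}
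\chi(a_m,a_{m+l})\le A(l),\qquad m,l\ge0.
\end{equation}
We call $\nu$ a \emph{record time} if $\chi(0,a_\nu)=A(\nu)$. There are infinitely
many record times.

\begin{proposition}\label{record}
Assume that there is no pair $(j,\zeta)$ with $h_{j,\zeta}(a_m)\to0$. Let
$(\nu_k)$ be a strictly increasing sequence of record times. Then there are an
index $j$, a unit vector $\zeta\in\CC^{n_j}$, a constant $c>0$, and an exponent
$s\in\{1,2\}$, equal to $1$ if $n_j=1$, such that:
\begin{enumerate}
\item[(i)] $h_{j,\zeta}(a_m)\asymp1$;
\item[(ii)] $\liminf_kA(\nu_k)/\nu_k^s<\infty$;
\item[(iii)] for every $\epsilon>0$ there is $m$ such that
$$
\chi_j(a_m,a_{m+\tau l})\ge c\,l^s-\epsilon A(\tau l),\qquad l\ge1.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a Wolff system.} Pass to a subsequence along which $a_{\nu_k}$
converges in $\overline D$, the residue $l_0\in\{0,\ldots,\tau-1\}$ of $\nu_k$
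modulo $\tau$ is constant, and all the limits
$$
\gamma_j^{(l)}:=\lim_k\frac{\chi_j(0,a_{\nu_k-l})^2}{A(\nu_k)^2}\in[0,1],\qquad
1\le j\le d,\quad l\ge0,
$$
exist. Since the $\nu_k$ are record times, the set $I:=\{j:\gamma_j^{(0)}>0\}$ is
not empty. For $j\in I$, the $j$-th component of $a_{\nu_k}$ tends to a unit vector
$\zeta_j$.

For fixed $l$, the distance between $a_{\nu_k-l}$ and $a_{\nu_k}$ is bounded, by
\eqref{lag}. So $\gamma_j^{(l)}>0$ exactly when $j\in I$, and in that case the
$j$-th component of $a_{\nu_k-l}$ also tends to $\zeta_j$. Consequently, for
$x\in D$,
\begin{equation}\label{horo}
\lim_k\frac{\chi_j(x,a_{\nu_k-l})^2}{A(\nu_k)^2}=
\begin{cases}\gamma_j^{(l)}h_{j,\zeta_j}(x)&\text{if }j\in I,\\0&\text{if }j\notin I.\end{cases}
\end{equation}
Put $B_l:=\max_{j\in I}\gamma_j^{(l)}h_{j,\zeta_j}$. The inequality
$\chi(f(x),a_{\nu_k-l})\le\chi(x,a_{\nu_k-l-1})$ gives $B_l\circ f\le B_{l+1}$.
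Taking the supremum over $l$, we see that the weights
$\gamma_j:=\sup_l\gamma_j^{(l)}\in(0,1]$ define a Wolff system. By Theorem
\ref{linA} or Theorem \ref{linP}, some substochastic matrix $P$ linearizes $f$ at
this system.

\emph{Step 2: a recurrent class.} Choose a minimal nonempty set $J_0\subseteq I$
such that $P_{ij}=0$ whenever $i\in J_0$ and $j\notin J_0$. Suppose that the
restriction of $P$ to $J_0$ is not stochastic. By minimality, its spectral radius
is then less than $1$. So (L1) gives $q_j(a_m)\to0$ for $j\in J_0$, contrary to our
assumption.

Thus the restriction is an irreducible stochastic matrix, and its period divides
$\tau$. Let $J\subseteq J_0$ be one of its cyclic classes. The restriction $Q$ of
$P^\tau$ to $J$ is stochastic and primitive. Hence there is a strictly positive
probability vector $\pi$ on $J$ with $\pi Q=\pi$ and $(Q^N)_{ij}\to\pi_j$.

Put $b_m:=a_{\tau m}$. By (L1),
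$$
q_i(b_{m+N})\le\sum_{j\in J}(Q^N)_{ij}\,q_j(b_m),\qquad i\in J.
$$
Therefore $\sum_j\pi_jq_j(b_m)$ decreases to a limit $\lambda\ge0$. Letting
$N\to\infty$ and then $m\to\infty$ shows that $\limsup_mq_i(b_m)\le\lambda$ for
each $i\in J$. As $\pi$ is strictly positive, it follows that $q_i(b_m)\to\lambda$
for each $i\in J$.

By \eqref{lip} and \eqref{lag}, $q_i(a_{\tau m+l})\asymp q_i(b_m)$ for
$0\le l<\tau$. Our assumption thus forces $\lambda>0$. This proves (i) for any
$j\in J$, with $\zeta:=\zeta_j$. Dividing all the weights $\gamma_j$ by $\lambda$,
we may assume from now on that $\lambda=1$.

\emph{Step 3: a limit kernel, uniformly in the lag.} Let
$0<\eta\le\min\{\eta_0,1/2\}$. Choose $m_0$ such that $|q_j(b_m)-1|\le\eta$ for
all $m\ge m_0$ and $j\in J$. By (L2) and \eqref{lag},
$$
\Big|S_i(b_{m_0+N},b_{m_0+N+l})-\sum_{j\in J}(Q^N)_{ij}S_j(b_{m_0},b_{m_0+l})\Big|
\le\kappa\sqrt\eta\,A(\tau l)
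$$
for all $i\in J$, $N\ge1$, and $l\ge0$. By \eqref{Schi}, we have
$|S_j(b_{m_0},b_{m_0+l})|\le2A(\tau l)$. For large $N$, we also have
$\sum_j|(Q^N)_{ij}-\pi_j|\le\sqrt\eta$. Hence, for all large $m$, all $i\in J$, and
all $l\ge0$,
$$
\Big|S_i(b_m,b_{m+l})-\sum_{j\in J}\pi_jS_j(b_{m_0},b_{m_0+l})\Big|
\le(\kappa+2)\sqrt\eta\,A(\tau l).
$$
The sum on the left does not depend on $m$, and $\eta$ is arbitrarily small. Fix
$j\in J$. By the Cauchy criterion, the limits $\omega(l):=\lim_mS_j(b_m,b_{m+l})$
exist, and
\begin{equation}\label{unif}
\epsilon_m:=\sup_{l\ge0}\frac{|S_j(b_m,b_{m+l})-\omega(l)|}{A(\tau l)}\longrightarrow0
\quad\text{as }m\to\infty .
\end{equation}
Note that $\omega(0)=1$.

\emph{Step 4: the limit kernel accounts for the records.} For fixed $m$ and large
$k$, put $l_k:=(\nu_k-l_0)/\tau-m$. Then $b_{m+l_k}=a_{\nu_k-l_0}$, and
$q_j(b_{m+l_k})\to1$. By \eqref{Schi} and \eqref{horo},
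$$
\lim_k\frac{|S_j(b_m,b_{m+l_k})|^2}{A(\nu_k)^2}
=\frac{\gamma_j^{(l_0)}h_{j,\zeta_j}(b_m)}{q_j(b_m)}
=\frac{\gamma_j^{(l_0)}}{\gamma_j}=:\theta^2,
$$
where $\theta>0$ does not depend on $m$. Choose $m$ with $\epsilon_m<\theta/2$.
Since $A(\tau l_k)\le A(\nu_k)$, relation \eqref{unif} gives
$$
|\omega(l_k)|\ge\frac\theta2A(\nu_k)\qquad\text{for all large }k.
$$
In particular, $\omega$ is unbounded. By Lemma \ref{model},
$|\omega(l)|\asymp l^s$ with $s$ as in the statement. Since $l_k\le\nu_k$, the last
display proves (ii). Finally, for large $m$, relations \eqref{Schi} and
\eqref{unif} give
$$
\chi_j(b_m,b_{m+l})\ge\tfrac12|S_j(b_m,b_{m+l})|
\ge\tfrac12|\omega(l)|-\tfrac12\epsilon_mA(\tau l),
$$
which proves (iii).
\end{proof}

We can now prove the main result. It contains Theorem A.

\begin{theorem}\label{main}
Let $f:D\to D$ be holomorphic and without fixed points. Assume that $D=\DD^d$ or
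that $f$ is a Schur--Agler map. Then there are an index $j$ and a unit vector
$\zeta\in\CC^{n_j}$ such that $f^m_j\to\zeta$ uniformly on compact subsets of $D$.

More precisely, $j$ and $\zeta$ can be chosen so that one of the following holds,
locally uniformly in $x$:
\begin{enumerate}
\item[(a)] $h_{j,\zeta}(f^m(x))\to0$;
\item[(b)] there is $s\in\{1,2\}$, with $s=1$ if $n_j=1$, such that
$$
h_{j,\zeta}(f^m(x))\asymp1,\qquad|1-\langle f^m_j(x),\zeta\rangle|\asymp m^{-s},
\qquad\beta(x,f^m(x))=s\log m+O(1).
$$
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{elem}, each of (a) and (b) implies the convergence. Since
$\beta(f^m(x),a_m)\le\beta(x,0)$, relation \eqref{lip} reduces (a) and (b) to the
case $x=0$. Suppose that (a) holds for no pair $(j,\zeta)$. Then Proposition
\ref{record} applies to every strictly increasing sequence of record times. Let
$s$ be the largest exponent that occurs in its conclusion for some such sequence,
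and let $j,\zeta,c$ be the corresponding data.

We claim that there is a constant $C$ with
\begin{equation}\label{upper}
A(m)\le Cm^s,\qquad m\ge1.
\end{equation}
Otherwise $A(m)/m^s\to\infty$ along some sequence. Replacing each $m$ by the last
record time not exceeding it leaves $A(m)$ unchanged. We thus obtain record times
$\nu_k\to\infty$ with $A(\nu_k)/\nu_k^s\to\infty$. This contradicts part (ii) of
Proposition \ref{record}, because the exponent attached to $(\nu_k)$ is at most
$s$.

Now apply part (iii) with $\epsilon:=c/(2C\tau^s)$. By \eqref{upper}, there is $m$
such that
$$
\chi_j(a_m,a_{m+\tau l})\ge\frac c2\,l^s,\qquad l\ge1.
$$
The triangle inequality and \eqref{lag} give $\beta_j(0,a_l)\ge s\log l-O(1)$ for
all $l\ge1$. Together with \eqref{upper}, this shows that both $\beta_j(0,a_l)$ and
$\beta(0,a_l)$ equal $s\log l+O(1)$. In particular, $K_j(a_l,a_l)\asymp l^{-2s}$.
By part (i),
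$$
|K_j(a_l,\zeta)|^2=h_{j,\zeta}(a_l)K_j(a_l,a_l)\asymp l^{-2s}.
$$
This proves (b).
\end{proof}

Both exponents occur. In Siegel coordinates, the automorphism $z\mapsto z+1$ of
the disc has $s=1$, and the automorphism $(z,u)\mapsto(z+2iu+i,u+1)$ of $\BB_2$ has
$s=2$.

\section{Iteration on products of noncommutative balls}

In this last section, we pass from scalar points to tuples of operators. We prove
Theorem B and then treat free polyhedra and the classes $\cC_\rho$.

Let $\delta_1,\ldots,\delta_d$ be rows of noncommutative polynomials in finitely
many variables, of lengths $n_1,\ldots,n_d$. Let $\Omega$ be the set of tuples $X$
of square matrices, of all sizes, with $\|\delta_j(X)\|<1$ for every $j$. We assume
that its scalar level $\Omega_1$ is not empty. Then
$\delta:=(\delta_1,\ldots,\delta_d)$ maps $\Omega_1$ into $D$. A \emph{free
self-map} of $\Omega$ is a map $\Omega\to\Omega$ that preserves sizes and respects
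direct sums and similarities.

The next lemma is the separation argument of Agler \cite{Ag}; see also \cite{AT}
and \cite{BB}.

\begin{lemma}\label{sep}
Let $f$ be a free self-map of $\Omega$, and put
$L_j(x,y):=K_j(\delta(x),\delta(y))$. Then there are Hilbert space valued functions
$g_{ij}$ on $\Omega_1$ such that
$$
L_i(f(x),f(y))=\sum_{j=1}^d\langle g_{ij}(x),g_{ij}(y)\rangle L_j(x,y),\qquad i=1,\ldots,d.
$$
\end{lemma}

\begin{proof}
Fix $i$ and a finite set $E\subset\Omega_1$. Consider the cone of matrices
$[\sum_j\Gamma_j(x,y)L_j(x,y)]_{x,y\in E}$ with all $\Gamma_j\ge0$. It is closed,
because the diagonal of the sum bounds the $\Gamma_j$. It contains every positive
semidefinite matrix, because $1/L_1$ is a positive kernel.

Suppose that $[L_i(f(x),f(y))]$ is not in this cone. Then there is a Hermitian
matrix $k$ such that $k\ge0$ and $[k(x,y)L_j(x,y)]\ge0$ for all $j$, while
\begin{equation}\label{neg}
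\sum_{x,y\in E}k(x,y)L_i(f(x),f(y))<0.
\end{equation}
After adding a small multiple of the identity matrix to $k$, we may assume that
$k$ and the matrices $[k(x,y)L_j(x,y)]$ are positive definite.

Choose a basis $(k_x)_{x\in E}$ of $\CC^E$ with $\langle k_y,k_x\rangle=k(x,y)$.
Define a tuple $X$ by $X_\ell^*k_x=\overline{x_\ell}\,k_x$. Then
$$
\langle(I-\delta_j(X)\delta_j(X)^*)k_y,k_x\rangle=k(x,y)L_j(x,y),
$$
so $X\in\Omega$. Since $X$ is similar to the direct sum of the points of $E$, we
have $f(X)_\ell^*k_x=\overline{f(x)_\ell}\,k_x$. The condition $f(X)\in\Omega$ now
gives $[k(x,y)L_i(f(x),f(y))]\ge0$, which contradicts \eqref{neg}.

Thus suitable $\Gamma_j$ exist on every finite set, and they satisfy
$\Gamma_j(x,x)\le1/L_j(x,x)$. By compactness, they exist as positive kernels on all
of $\Omega_1$. Factoring these kernels gives the functions $g_{ij}$.
\end{proof}

Let $\cH$ be an infinite-dimensional Hilbert space, and let $\bD$ be as in
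Theorem B. A \emph{free holomorphic self-map} of $\bD$ is a holomorphic map
$\bD\to\bD$ whose homogeneous expansion at $0$ consists of noncommutative
polynomials with scalar coefficients. It maps the scalar points $D$ into $D$.
Evaluating it at $X\otimes I$ gives a free self-map of the set $\Omega$ defined by
$\delta_j(X):=X_j$.

We need one consequence of Harnack's inequality.

\begin{lemma}\label{harnack}
Let $Y=(Y_1,\ldots,Y_n)$ be a holomorphic function on $\DD$ whose values are row
contractions, and assume that $Y(0)=aI$ with $a\in\CC^n$. Then, for every unit
vector $\zeta\in\CC^n$ and $0\le r<1$,
$$
\|Y(r)-\zeta I\|^2\le2\,\frac{1+r}{1-r}\,|1-\langle a,\zeta\rangle| .
$$
\end{lemma}

\begin{proof}
Put $Z:=I-\sum_\ell\overline{\zeta_\ell}Y_\ell$. Since
$\sum_\ell Y_\ell Y_\ell^*\le I$, we have
$$
0\le\sum_\ell(Y_\ell-\zeta_\ell I)(Y_\ell-\zeta_\ell I)^*\le2\Re Z.
$$
Harnack's inequality, applied to the functions $\Re\langle Zv,v\rangle$, gives
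$\Re Z(r)\le\frac{1+r}{1-r}\Re Z(0)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma \ref{sep}, the restriction of $f$ to $D$ is a Schur--Agler map. Theorem
\ref{main} provides $j$ and $\zeta$ with $f^m_j(0)\to\zeta$. For $X\in r\bD$, apply
Lemma \ref{harnack} to $Y(\xi):=f^m_j(\xi X/r)$. We obtain
$$
\sup_{X\in r\bD}\|f^m_j(X)-\zeta I\|^2\le2\,\frac{1+r}{1-r}\,
|1-\langle f^m_j(0),\zeta\rangle|\longrightarrow0 .\qedhere
$$
\end{proof}

The product structure of the domain can be dropped at the scalar level.

\begin{corollary}
Let $f$ be a free self-map of $\Omega$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $\sup_{m,j}\|\delta_j(f^m(x))\|<1$ for every $x\in\Omega_1$;
\item[(ii)] there are an index $j$ and a unit vector $\zeta$ such that
$\delta_j(f^m(x))\to\zeta$ for every $x\in\Omega_1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Fix $i$. By Lemma \ref{sep}, the assignment
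$$
1\oplus\bigoplus_j\delta_j(x)\otimes g_{ij}(x)\ \longmapsto\
\delta_i(f(x))\oplus\bigoplus_jg_{ij}(x),\qquad x\in\Omega_1,
$$
preserves inner products. So it extends to a linear contraction $V$. For $z\in D$,
the map $\bigoplus_jv_j\mapsto\bigoplus_jz_j\otimes v_j$ is a strict contraction.
Hence the equation
$$
V\Big(1\oplus\bigoplus_jz_j\otimes v_j\Big)=F_i(z)\oplus\bigoplus_jv_j
$$
has a unique solution $(F_i(z),(v_j(z))_j)$, which is holomorphic in $z$. By
uniqueness, $F_i\circ\delta=\delta_i\circ f$.

Since $V$ is a contraction, the kernel
$$
1-\langle F_i(z),F_i(w)\rangle-\sum_j\langle v_j(z),v_j(w)\rangle K_j(z,w)
$$
is positive. It can be absorbed into the term $j=1$, because $1/K_1$ is a positive
kernel. In particular $\|F_i\|\le1$, and the maximum principle gives $\|F_i\|<1$.
Thus $F:=(F_1,\ldots,F_d)$ is a Schur--Agler self-map of $D$ with
$F\circ\delta=\delta\circ f$. If $F$ has a fixed point, then (i) follows from
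\eqref{SP}. Otherwise (ii) follows from Theorem \ref{main}.
\end{proof}

Finally, we consider the balls of \cite{Po2} in one operator variable. Recall that
$T\in B(\cH)$ is of class $\cC_\rho$ if $T^m=\rho P_\cH U^m|_\cH$ for all $m\ge1$
and some unitary $U$ on a larger space. The open ball $[\cC_\rho]_{<1}$ is the
union of the sets $r\cC_\rho$, $r<1$. For $\rho\ge1$, its scalar points form $\DD$.
Lemma \ref{sep} does not apply to these balls, so we use Theorem A.

\begin{theorem}
Let $1\le\rho_1,\ldots,\rho_d<\infty$ and
$\bD_\rho:=[\cC_{\rho_1}]_{<1}\times\cdots\times[\cC_{\rho_d}]_{<1}\subset B(\cH)^d$.
Let $f:\bD_\rho\to\bD_\rho$ be a holomorphic map that takes scalar points to scalar
points, for instance a free holomorphic map. If $f$ has no scalar fixed point, then
there are an index $j$ and a number $\zeta$ with $|\zeta|=1$ such that
$$
\sup_{X\in r\bD_\rho}\|f^m_j(X)-\zeta I\|\to0\qquad\text{for every }r<1.
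$$
\end{theorem}

\begin{proof}
Theorem A provides $j$ and $\zeta$ with $f^m_j(0)\to\zeta I$. Write
$\rho:=\rho_j$. Every $T\in\cC_\rho$ has norm at most $\rho$ and spectral radius at
most $1$, and it satisfies
$$
\rho I+(1-\rho)(T+T^*)+(\rho-2)TT^*\ge0
$$
(see \cite[Section I.11]{SzF}). After multiplication by $\rho$, this inequality
reads
$$
TT^*\le(\rho I-(\rho-1)T)(\rho I-(\rho-1)T)^*.
$$
Hence $\varphi(T):=(\rho I-(\rho-1)T)^{-1}T$ is a contraction. Moreover,
$$
T-I=\frac1\rho\,(\rho I-(\rho-1)T)(\varphi(T)-I),\qquad\text{so that}\qquad
\|T-I\|\le\rho\|\varphi(T)-I\|.
$$
For $X\in r\bD_\rho$, apply Lemma \ref{harnack} to
$Y(\xi):=\varphi(\overline\zeta f^m_j(\xi X/r))$ and the unit vector $1\in\CC$. The
value $Y(0)$ is a scalar that does not depend on $X$, and it tends to $1$ as
$m\to\infty$. Therefore $\varphi(\overline\zeta f^m_j(X))\to I$ uniformly on
$r\bD_\rho$, and the theorem follows.
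\end{proof}

\end{document}
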